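# Global Convergence of the String Method: Error Bounds for Computed Transition Trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The most likely transitions of a reversible stochastic process follow heteroclinic orbits of a generalized gradient flow, and the string method is designed to compute these orbits. We prove that the fully discrete method does so, with explicit rates, a fixed number of images, and an initial curve that may be far from the answer. The string approaches a chain of heteroclinic orbits exponentially fast, up to a discretization error that is uniform in time. With $N$ segments and a fixed time $\tau$ between reparametrizations, the spatial error is $O(N^{-1})$ overall, $O(N^{-2})$ where the chain is smooth, and $O(N^{-4})$ for the barrier. For curves that visit no basin twice, convergence needs no relation between $N$ and $\tau$. In general it needs $N\tau\to\infty$, as an exactly solvable example shows. The proof uses no gradient structure and also covers irreversible processes with a known quasipotential.

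## I. Introduction

A system driven by weak noise can remain near one stable state for a long time before it switches to another. Large deviation theory identifies the typical route of the switch with the minimizer of an action [1]. For a diffusion in a potential, this route is a minimum energy path. The string method of E, Ren and Vanden-Eijnden [2,3] computes it by letting a chain of images relax and redistributing them by arclength.

Grafke [4] extended the method to reversible Markov processes in general. Using the gradient structure of their large deviations [5], he showed that transitions between two basins follow heteroclinic orbits of the relaxation dynamics. He justified the algorithm by noting that a stationary string is parallel to the flow, up to interpolation error. This leaves open whether the iteration approaches such an orbit, from which initial curves, and how accurately.

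Even for ordinary gradient flows the answers are partial. Cameron, Kohn and Vanden-Eijnden [6] gave conditions for convergence of the undiscretized curve, and showed that critical points of higher index can obstruct it. Van Koten and Luskin [7] proved convergence of a discrete variant that adds images when needed. Their string starts near the limiting path, and no rate is obtained. Liu, Chen and Ortner [8] proved the rates $N^{-1}$ for the path and its tangent, and $N^{-2}$ for the barrier, for a *stationary state* of the related nudged elastic band method. They assume a $C^3$ path with one saddle, which enters each minimum along the eigenvector of a simple lowest eigenvalue. They leave convergence in time open. They also observe, without proof, that the rates for position and barrier survive when the eigenvalue assumption fails.

Here we prove error bounds for the iteration of [3,4] itself, with linear interpolation. They are global in the initial curve and uniform in time. They allow any number of saddles, as well as corners, cusps and spirals at the stable states. To our knowledge they are the first bounds of this kind.

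The main tool represents repeated interpolation by a backward random walk. Delarue and Lagoutière [9] introduced this idea for the linear upwind scheme. In our case the interpolation weights depend nonlinearly on the whole string. We control the variance of the walk by the length lost in cutting corners, and we use an order-preserving coupling to show that the string cannot fold at a saddle.

## II. Main results

Let $b$ be a $C^2$ vector field on $\mathbb R^d$ with flow $\Phi_t$. In [4], $b=\partial_\theta H(\cdot,0)$, where $H$ is the large deviation Hamiltonian. We take $b$ and its first two derivatives to be bounded. The proof confines the images to a compact region, outside which $b$ may be modified.

A *sink* is a linearly stable zero of $b$. A *pass* is a hyperbolic zero with one unstable direction, both of whose unstable branches converge to sinks.

Let $\gamma:[0,1]\to\mathbb R^d$ be a Lipschitz curve whose endpoints are sinks. We call it *admissible* if there are $0<s_1<\dots<s_m<1$, with $m\ge1$, such that

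1. near $s_i$ the curve is $C^1$, and at $s_i$ it crosses the stable manifold of a pass $z_i$ transversally;
2. every other point of the curve is attracted to a sink.

The curve then visits the basins of sinks $a_0,\dots,a_m$ in turn. The closure $\Gamma_i$ of the unstable manifold of $z_i$ joins $a_{i-1}$ to $a_i$, and we put $\Gamma=\bigcup_i\Gamma_i$. We call $\gamma$ *simple* if the $a_i$ are distinct. In that case the passes are distinct and $\Gamma$ is an arc. Let $\Sigma$ be the set of those $a_i$ near which $\Gamma$ is not a $C^2$ arc ending at or passing through $a_i$.

Let $F$ be a $C^1$ integrator for time $\tau$ that fixes the zeros of $b$ and satisfies
$$|F-\Phi_\tau|+\|DF-D\Phi_\tau\|\le\tau\eta. \tag{1}$$
One Euler step has $\eta=O(\tau)$. For smooth $b$, several Runge–Kutta steps of size $\Delta t$ and order $p$ give $\eta=O(\Delta t^p)$.

Starting from the images $x^0_n=\gamma(n/N)$, $n=0,\dots,N$, the method repeats two operations.

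1. Form the polygon $Y^{k+1}:[0,N]\to\mathbb R^d$, affine between integers, with $Y^{k+1}(n)=F(x_n^k)$. Call its length $\ell_{k+1}$.
2. Let $x_n^{k+1}$ be the point at arclength $n\ell_{k+1}/N$ along it.

Write $P^k$ for the polygon through the $x_n^k$, and $d_H$ for the Hausdorff distance.

**Theorem.** *Let $\gamma$ be admissible. There are positive constants $c,C,K,N_0,\tau_0,\eta_0$, depending only on $b$ and $\gamma$, with the following property. Let $N\ge N_0$, $\tau\le\tau_0$ and $\eta\le\eta_0$, and suppose that $\gamma$ is simple or that $N\tau\ge K$. Put*
$$\varepsilon_k=e^{-ck\tau}+\eta,\qquad \nu=\min\Big\{\frac1N,\frac1{N^2\tau}\Big\}.$$
*Then for all $k\ge0$:*

*(a) $P^k$ has length at most $C$ and lies within $C(\varepsilon_k+\sqrt\nu)$ of $\Gamma$.*

*(b) For each $R>0$, the points of $P^k$ at distance at least $R$ from $\Sigma$ lie within $C_R(\varepsilon_k+\nu)$ of $\Gamma$.*

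*(c) $d_H(P^k,\Gamma)\le C\big(\varepsilon_k+(N\tau)^{-1}\big)$.*

*(d) If $\gamma$ is simple, then $d_H(P^k,\Gamma)\to0$ as $\varepsilon_k+N^{-1}\to0$, uniformly in $\tau$. This distance is at most $C(\varepsilon_k+\sqrt\nu)$ if $m=1$, and at most $C(\varepsilon_k+\nu)$ if $\Sigma$ is empty.*

Three further results complete the picture. Almost every perturbation of a given initial curve is admissible, for gradient-like flows without saddle connections (Proposition 1). The barrier of the quasipotential is computed with error $O((\varepsilon_k+\nu)^2)$ (Proposition 4). Neither the condition $N\tau\ge K$ nor the term $(N\tau)^{-1}$ can be dropped (Proposition 5).

For a smooth simple path and Euler steps with $\tau\le1/N$, we thus obtain the orders of [8] for position and barrier, now for the string iterates and without an eigenvalue assumption. Keeping $\tau$ fixed, and refining only the integrator, doubles both orders.

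Section III collects the properties of the flow that we need, and Section IV constructs the random walk. The theorem is proved in Section V and applied to large deviations in Section VI. Section VII gives examples.

## III. The flow near a heteroclinic chain

We use the stable manifold theorem and the inclination lemma [10].

### A. Attraction

At $z_i$ choose linear coordinates $x-z_i=(u,v)\in\mathbb R\times\mathbb R^{d-1}$ in which $Db(z_i)=\operatorname{diag}(\mu_i,S_i)$, with $\mu_i\ge\mu$ and $\langle v,S_iv\rangle\le-\mu|v|^2$ for some $\mu>0$. By transversality, the direction of $D\Phi_t(\gamma(s_i))\gamma'(s_i)$ tends to one half of the $u$-axis. We take this to be the positive half. If a pass occurs repeatedly, its coordinates differ only by this sign. Define boxes and cones by
$$B_i(r)=\{|u|\le r,\ |v|\le r\},\qquad \mathcal C_i(\kappa)=\{\zeta:|\zeta_v|\le\kappa\zeta_u\}.$$

Fix $r$ small. The boxes $B_i(5r)$ of different passes are then disjoint and contain no sink. Since all branches end in sinks, $\Gamma\cap B_i(5r)$ is just the local unstable manifold. It is a $C^2$ graph $v=w(u)$ with $|w'|\le1/10$, along which $|u|$ grows.

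The compact set $\Gamma^\circ=\Gamma\setminus\bigcup_i\operatorname{int}B_i(r/2)$ lies in the basins of the sinks. After a bounded time, a neighbourhood of it has entered ellipsoids on which the flow contracts. Hence there are $\beta_0,\lambda,C_0>0$ such that, for $p\in\Gamma^\circ$, $|x-p|\le\beta_0$ and $t\ge0$,
$$\|D\Phi_t(x)\|\le C_0e^{-\lambda t},\quad |\Phi_tx-\Phi_tp|\le C_0e^{-\lambda t}|x-p|,\quad |\Phi_tx-a|\le C_0e^{-\lambda t}. \tag{2}$$
Here $a$ is the sink that attracts $p$.

In a box, the time derivative of $v-w(u)$ is $b_v-w'(u)b_u$. It vanishes on the graph and has $v$-derivative $S_i+O(r)$. So $|v-w(u)|$ decays exponentially until $|u|=2r$, after which (2) applies with $p=(u,w(u))$. Adjusting the constants gives
$$\operatorname{dist}(\Phi_tx,\Gamma_i)\le C_0e^{-\lambda t}\operatorname{dist}(x,\Gamma_i)\qquad\text{if }\operatorname{dist}(x,\Gamma_i)\le\beta_0. \tag{3}$$
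The same bound follows for $\Gamma$.

For small $\beta_0$ there is also *no return*: an orbit that starts in $B_i(3r)$ within $\beta_0$ of $\Gamma_i$, and leaves $B_i(4r)$, never re-enters $B_i(3r)$. Indeed, by (3) it exits within $O(\beta_0)$ of a point $p\in\Gamma_i$ with $|u|=4r$. The forward orbit of $p$ avoids the interior of $B_i(4r)$, and by (2) our orbit follows it to within $O(\beta_0)$.

### B. Cones

By (1), any average of $DF$ over points of $B_i(5r)$ has the form $A=I+\tau(Db(z_i)+W)$, with $\|W\|=O(r+\tau+\eta)$. Take $r,\tau_0,\eta_0$ small, with $\tau_0,\eta_0\le1$. For $\zeta\in\mathcal C_i(\kappa)$ and $1/2\le\kappa\le1$ we get
$$(A\zeta)_u\ge(1+\mu\tau/2)\zeta_u,\qquad |(A\zeta)_v|\le\big[(1-\mu\tau/2)\kappa+C\tau\|W\|\big]\zeta_u\le\kappa\zeta_u.$$
Consequently,
$$\text{a product of at least }4/(\mu\tau)\text{ such matrices maps }\mathcal C_i(1)\text{ into }\mathcal C_i(1/2). \tag{4}$$

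### C. From one-sided to Hausdorff distance

Let $\gamma$ be simple. There is a modulus of continuity $\omega$ such that every curve $P$ from $a_0$ to $a_m$ lying within $\delta\le1$ of $\Gamma$ satisfies
$$d_H(P,\Gamma)\le\omega(\delta). \tag{5}$$
For minimum energy paths this appears in [7]. The following argument also gives a rate.

By (2), $\Gamma$ has finite length. Extend its arclength coordinate $\sigma$ continuously to $\mathbb R^d$. Given $y\in\Gamma$, the intermediate value theorem yields $x\in P$ with $\sigma(x)=\sigma(y)$. If $y'\in\Gamma$ is nearest to $x$, then $|y-y'|\le|\sigma(x)-\sigma(y')|$. Uniform continuity proves (5).

If $\sigma$ is Lipschitz on $\Gamma$, we may extend it as a Lipschitz function, and then $\omega(\delta)=C\delta$. This holds when $\Sigma$ is empty. It also holds when $m=1$. In that case $\Gamma$ is, near each sink $a$, the closure of a single orbit, along which an adapted norm satisfies $\frac{d}{dt}|x-a|_*\le-c|b(x)|$. Arclength there is bounded by a multiple of the change in this norm.

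### D. Generic initial curves

Suppose that every orbit from an open set $\Omega$ converges to one of finitely many hyperbolic zeros, and that those with one unstable direction are passes. Let $\gamma$ be a $C^1$ curve in $\Omega$ between distinct sinks, and put $\gamma_y(s)=\gamma(s)+s(1-s)y$.

The map $(s,y)\mapsto\gamma_y(s)$ is a submersion for $0<s<1$. By parametric transversality [11], $\gamma_y$ is transverse to all the stable manifolds for almost every $y$. It therefore misses those of codimension two or more.

The parameters not attracted to a sink form a compact set, which is nonempty because the basins are open and disjoint. Each such parameter is isolated, since nearby points leave the pass along its two branches and reach sinks. The set is thus finite, which proves:

**Proposition 1.** *Under these assumptions, $\gamma_y$ is admissible for almost every sufficiently small $y$.*

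## IV. Reparametrization as a random walk

Put $\ell_0=\operatorname{Lip}\gamma$, so that at every step the edges of $P^j$ have length at most $\ell_j/N$. Consider a window of steps $k_0\le j\le k$ with
$$t=(k-k_0)\tau\le T_*,\qquad \ell_{k_0}\le\ell_*.$$
Constants in this section depend only on $b$, $T_*$ and $\ell_*$.

### A. How far the images slide

By (1), $\|DF-I\|\le\Lambda\tau$ for a constant $\Lambda$. Define the lost length
$$D_j=\sum_{n=1}^N\big(\ell_j/N-|x_n^j-x_{n-1}^j|\big),$$
a sum of nonnegative terms. Applying $F$ changes each edge length by at most $\Lambda\tau\ell_j/N$. Hence $\ell_{j+1}\le(1+\Lambda\tau)\ell_j-D_j$, and so
$$\ell_j\le e^{\Lambda T_*}\ell_{k_0},\qquad \sum_{j=k_0}^{k-1}D_j\le C. \tag{6}$$

The arclength position of the vertex $F(x_n^j)$ on $Y^{j+1}$ differs from $n\ell_j/N$ by at most $D_j+\Lambda\tau\ell_j$. Taking $n=N$ bounds $|\ell_{j+1}-\ell_j|$ in the same way. Every new image therefore lies within arclength $2(D_j+\Lambda\tau\ell_j)$ of a vertex of $Y^{j+1}$.

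### B. The walk

Write $x_n^j=Y^j(\xi_n^j)$ with $0=\xi^j_0<\dots<\xi^j_N=N$. Let the $U_j$ be independent and uniform on $[0,1)$. For $\xi\in[0,N]$, define backwards in time
$$I_{k-1}=\lfloor\xi+U_{k-1}\rfloor,\qquad I_j=\lfloor\xi^{j+1}_{I_{j+1}}+U_j\rfloor.$$
Put $X_k=Y^k(\xi)$ and $X_j=x^j_{I_j}$. We call $X(\xi)=X_{k_0}$ the *ancestor* of $\xi$. All walks use the same $U_j$, so each $I_j$ is nondecreasing in $\xi$. The randomness belongs to the proof only.

Because the interpolation is linear, $M_j=X_{j+1}-F(X_j)$ has mean zero given $U_{j+1},\dots,U_{k-1}$. Also $|M_j|\le C/N$.

If $X_{j+1}$ divides an edge into lengths $h$ and $h'$, the conditional variance of $M_j$ is $hh'$. This is always at most $CN^{-2}$. For $j<k-1$, Section IV A also bounds it by $CN^{-1}(D_j+\tau)$. By (6), the conditional variances thus sum to at most $C\nu$.

Let $M^*=\max_j|\sum_{i=j}^{k-1}M_i|$. Doob's inequality gives $\mathbb E(M^*)^2\le C\nu$. The deviations $e_j=X_j-\Phi_{(j-k_0)\tau}X_{k_0}$ satisfy
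$$|e_j|\le\Lambda\tau\sum_{i<j}|e_i|+T_*\eta+2M^*.$$
By Gronwall's inequality, $\max_j|e_j|\le C(\eta+M^*)$. In particular,
$$\mathbb E|Y^k(\xi)-\Phi_tX(\xi)|^2\le C(\eta^2+\nu). \tag{7}$$

The mean deviation is smaller. With $\Psi_j=\Phi_{(k-j)\tau}$ we have $\Psi_j(X_j)=\Psi_{j+1}(X_{j+1}-M_j)+O(\tau\eta)$. In the Taylor expansion about $X_{j+1}$, the linear term has mean zero and the remainder is $O(|M_j|^2)$. Summing over $j$ gives
$$|Y^k(\xi)-\mathbb E\,\Phi_tX(\xi)|\le C(\eta+\nu). \tag{8}$$

For large deviations of the walk we use Freedman's inequality [12]. A real martingale started at zero, with increments bounded by $h$ and conditional variances summing to at most $v$, reaches $x>0$ with probability at most $\exp(-x^2/(2v+2hx))$. Here $h,v\le C/N$. After its first step, every walk coincides with one of the $N+1$ walks started at integers.

Apply the inequality to both signs of each coordinate and take a union bound. For any fixed $\rho>0$, once $\eta$ is small and $N$ is large, we obtain an event $\mathcal G$ with
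$$\mathbb P(\mathcal G^c)\le N^{-3},\qquad \max_j|e_j|\le\rho\ \text{ on }\mathcal G\text{ for all }\xi. \tag{9}$$

### C. Chords

Let $X_j,X_j'$ be the walks from $\xi\le\xi'$, and put $A_j=\int_0^1DF(X_j+s(X_j'-X_j))\,ds$. Then $X'_{j+1}-X_{j+1}$ is the conditional mean of $A_j(X_j'-X_j)$. The product $A_{k-1}\cdots A_{j+1}$ is determined by $U_{j+1},\dots,U_{k-1}$. Iterating gives the exact formula
$$Y^k(\xi')-Y^k(\xi)=\mathbb E\big[A\,(X(\xi')-X(\xi))\big],\qquad A=A_{k-1}\cdots A_{k_0}, \tag{10}$$
where $\|A\|\le e^{\Lambda t}$.

Suppose both walks stay within $\rho'$ of the orbit of a point $p$ until step $k_1$. Each $A_j$ with $j<k_1$ is then within $C\tau(\rho'+\eta)$ of $D\Phi_\tau$ on that orbit. Therefore
$$\|A_{k_1-1}\cdots A_{k_0}-D\Phi_{(k_1-k_0)\tau}(p)\|\le C(\rho'+\eta). \tag{11}$$
This constant depends only on $b$ and a bound for $(k_1-k_0)\tau$. We have shown:

**Proposition 2.** *On every such window, the string admits an order-preserving family of random ancestors satisfying (7)–(11). No relation between $N$ and $\tau$ is required.*

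We also need a forward construction. The *descendant* of $x_n^j$ is the image $x^{j+1}_{n'}$ with the largest $n'$ such that $\xi^{j+1}_{n'}\le n$. It lies within $\ell_{j+1}/N$ of $F(x_n^j)$, and $n'$ is nondecreasing in $n$. By Gronwall's inequality, a chain of descendants follows the orbit of its starting point throughout the window, with error at most
$$C\big(\eta+(N\tau)^{-1}\big). \tag{12}$$

## V. Convergence of the discrete string

With $N$ fixed, resolution would be lost if the string kept growing. The flow stretches it at the passes, so any fold created there would be amplified. We first rule this out.

### A. Stability of simple strings

Choose parameters in the following order.

1. Take $T\ge4/\mu$ such that $C_0e^{-\lambda T}$ is less than $1/4$, and less than the distance from the sinks to the boxes $B_i(5r)$. Write $C_T$ for constants that depend only on the flow, the chain and $T$.
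2. Take $\beta\le\beta_0$ so that the terms $C_T\beta$ and $\omega(2\beta)$ below are small.
3. Take $T_1$ such that, for $t\ge T_1$, the point $\Phi_t\gamma(s_i)$ lies in $B_i(r/4)$ within $\beta_0/2$ of $z_i$, and $D\Phi_t(\gamma(s_i))\gamma'(s_i)\in\mathcal C_i(1/2)$. Then take $\alpha>0$ small, depending on $T_1$ and $\gamma$.
4. Take $T_0\ge T_1+T+1$ such that, for $t\ge T_0$, the point $\Phi_t\gamma(s)$ is within $\beta/4$ of $\Gamma_i$ if $|s-s_i|\le\alpha$, and within $\beta/4$ of its limiting sink for all other $s$. This is possible by (3) and compactness.
5. Put $T_*=T_0+T+1$ and take $\ell_*\ge e^{\Lambda T_*}\ell_0$ large compared with $C_T$.
6. Take $\rho$ small, and finally $\eta_0$, $1/N_0$ and $1/K$ small.

Let $\gamma$ be simple. We prove by induction that, whenever $k\tau\ge T_0$:

- **(I1)** $\ell_k\le\ell_*$.
- **(I2)** All images lie within $\beta$ of $\Gamma$.
- **(I3)** If $n<n'$ and $x^k_n,x^k_{n'}\in B_i(r)$, then $x^k_{n'}-x^k_n\in\mathcal C_i(1)$.

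Put $q=\lceil T/\tau\rceil$. If $(k-q)\tau<T_0$, we use the *initial* window, with $k_0=0$. Otherwise we use a *later* window, with $k_0=k-q$, where (I1)–(I3) already hold.

*Position.* For any ancestor $X$, the point $\Phi_tX$ is within $\beta/4$ of $\Gamma$, by the choice of $T_0$ or by (3). Since $\mathcal G$ is nonempty, (9) gives (I2).

*Length.* In the initial window, (I1) follows from (6). In a later window, (10) gives
$$\ell_k\le\mathbb E\sum_{n=1}^N\|A^{(n)}\|\,|X(n)-X(n-1)|,$$
where $A^{(n)}$ belongs to the pair $n-1,n$. Ancestors are ordered, so $\sum_n|X(n)-X(n-1)|\le\ell_*$. Thus $\mathcal G^c$ contributes $O(N^{-3})$.

On $\mathcal G$ we have $|X(n)-X(n-1)|\le C(\rho+1/N)$, by (9) and the Lipschitz bound for $\Phi_{-t}$. Choose $p\in\Gamma$ within $\beta$ of $X(n)$. If $p\in\Gamma^\circ$, then (2) and (11) give
$$\|A^{(n)}\|\le\tfrac14+C_T\beta+C(\rho+\eta+1/N)\le\tfrac12.$$
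Otherwise both ancestors lie in one box $B_i(r)$. By (I3), their distance is at most a constant times the increase of $u$ between them. Moreover, $u$ is monotone along all images in that box. These terms therefore sum to at most $C_T$. Altogether,
$$\ell_k\le\ell_*/2+C_T+1\le\ell_*.$$

*Absence of folds.* Let $\xi\le\xi'$ with $Y^k(\xi),Y^k(\xi')\in B_i(2r)$, and call their ancestors $X,X'$. We claim that
$$A(X'-X)\in\mathcal C_i(1/2)\quad\text{on }\mathcal G. \tag{13}$$
By (9), both $\Phi_tX$ and $\Phi_tX'$ lie in $B_i(3r)$.

In a later window, choose $p\in\Gamma$ within $\beta$ of $X$. By (2), $p\notin\Gamma^\circ$. By (3), $p$ is not in the box of another pass. Hence $X\in B_i(r)$, and likewise $X'\in B_i(r)$. So (I3) gives $X'-X\in\mathcal C_i(1)$. By the no-return property, both orbits remain in $B_i(4r)$, and both walks remain in the convex set $B_i(5r)$. Now (4) proves (13).

In the initial window, $X=\gamma(s)$ and $X'=\gamma(s')$ with $s\le s'$. The choice of $T_0$ forces both parameters to be within $\alpha$ of $s_i$. For $k_1=\lceil T_1/\tau\rceil$, estimate (11) and the continuity of $\gamma'$ give
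$$A_{k_1-1}\cdots A_0(X'-X)=(s'-s)\big[D\Phi_{k_1\tau}(\gamma(s_i))\gamma'(s_i)+o(1)\big]$$
as $\alpha,\rho,\eta\to0$, uniformly for $k_1\tau\in[T_1,T_1+1]$. This vector lies in $\mathcal C_i(1)$. From step $k_1$ on, the no-return property keeps both walks in $B_i(5r)$, and (4) again proves (13).

It remains to remove the exceptional event. The function $\psi(\zeta)=\zeta_u-|\zeta_v|$ is Lipschitz and superadditive, and $\psi(\zeta)\ge c|\zeta|$ on $\mathcal C_i(1/2)$. As this cone is convex, (9), (10) and (13) imply
$$\psi\big(Y^k(\xi')-Y^k(\xi)\big)\ge c|Y^k(\xi')-Y^k(\xi)|-CN^{-3}. \tag{14}$$

Take $n<n'$ as in (I3). The arc of $Y^k$ from $x_n^k$ to $x_{n+1}^k$ has length $\ell_k/N$, lies in $B_i(2r)$, and has at most $N$ straight pieces. Apply (14) to each piece and to the pair $x_{n+1}^k,x_{n'}^k$. This yields
$$\psi(x_{n'}^k-x_n^k)\ge c\,\ell_k/N-CN^{-2}.$$
Since $\ell_k\ge\operatorname{dist}(a_0,B_i(r))>0$, the right side is positive for large $N$. This proves (I3) and closes the induction.

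*Crossing.* By (5) and (I2), some image lies in $B_i(r/2)$. Follow the images from there, in both directions, until they leave $B_i(r)$. By (I2) they can leave only near $|u|=r$, and by (I3) the coordinate $u$ is monotone meanwhile. Hence:

- **(I4)** $P^k\cap B_i(r)$ contains points with every value of $u$ in $[-r/2,r/2]$.

### B. Strings that revisit a basin

Now let $\gamma$ be any admissible curve and let $N\tau\ge K$. Several strands may cross the same box, so we label them. Put $\bar s_0=0$, $\bar s_m=1$, and $\bar s_i=(s_i+s_{i+1})/2$ otherwise. Marker $i$ is the chain of descendants of $x^0_{\lfloor N\bar s_i\rfloor}$. Section $i$ consists of the images from marker $i-1$ to marker $i$.

For $k\tau\ge T_0$, marker $i$ lies within $\beta/2$ of $a_i$. We add this to the induction. It follows from (12), together with the choice of $T_0$ in the initial window and with (2) in later ones. We read (I2)–(I4) as statements about section $i$, with $\Gamma_i$ in place of $\Gamma$.

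By the definition of descendants, a backward walk can leave its section only by visiting a marker. On $\mathcal G$, such a walk stays within $C(\rho+\eta+1/K)$ of that marker throughout the window, by (9) and (12). Its position at step $k$ is then within $\beta$ of $a_{i-1}$ or $a_i$. In a later window, so is its ancestor.

These walks therefore satisfy (I2), and they never occur in the arguments involving boxes. Every other walk stays in its section, where the arguments of Section V A apply unchanged. The box terms in the length estimate are summed section by section.

For (I4), we need an image of section $i$ in $B_i(r/2)$ without using (5). In the initial window, take the descendant of $x^0_{\lfloor Ns_i\rfloor}$. In a later window, (I2) and (I4) provide an image of the section within $C_T\beta+C/N$ of $z_i$ at step $k_0$, and we take its descendant. In both cases the descendant stays in the section, and (12) places it in $B_i(r/2)$. We conclude:

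**Proposition 3.** *Under the hypotheses of the theorem, (I1), (I2) and (I4) hold whenever $k\tau\ge T_0$.*

### C. Error bounds

For $k\tau\le T_*$, the bounds of the theorem follow from (6) by enlarging the constants. At later times we use windows of $q$ steps. Fix $c=\min\{\lambda,\ln2/(T+1)\}$. Any recursion
$$g_k\le\tfrac14g_{k-q}+C(e^{-ck\tau}+h)$$
with bounded initial values and constant $h\ge0$ then implies $g_k\le C'(e^{-ck\tau}+h)$.

*Part (a).* Let $\delta_k$ be the largest distance from an image to $\Gamma$. By (3) and (7),
$$\delta_k\le\tfrac14\delta_{k-q}+C(\eta+\sqrt\nu).$$
Thus $\delta_k\le C(\varepsilon_k+\sqrt\nu)$. The length is bounded by (I1), and every edge has length at most $C/N\le C\sqrt\nu$. This proves (a).

*Part (b).* We may assume $R\le\beta_0$. For $x$ at distance at least $R$ from $\Sigma$, and any bounded random point $Z$, we claim
$$\operatorname{dist}(x,\Gamma)\le|x-\mathbb EZ|+\mathbb E\operatorname{dist}(Z,\Gamma)+C_R\big(\mathbb E|Z-x|^2+\operatorname{dist}(x,\Gamma)^2\big). \tag{15}$$
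This is immediate unless $0<\operatorname{dist}(x,\Gamma)<R/2$. In that case let $y\in\Gamma$ be nearest to $x$, and put $e=(x-y)/|x-y|$.

Near $y$, the set $\Gamma$ is a $C^2$ arc. The vector $e$ is normal to it or, at an endpoint, has nonpositive product with the inward tangent. Taylor's theorem and compactness give $\langle e,y'-y\rangle\le C_R|y'-y|^2$ for all $y'\in\Gamma$. Choose $y'$ nearest to $Z$. Then $|y'-y|\le2|Z-y|$, and so
$$\langle e,Z-y\rangle\le\operatorname{dist}(Z,\Gamma)+4C_R|Z-y|^2.$$
Taking expectations proves (15).

Define $\delta_k^R$ like $\delta_k$, using only images at distance at least $R$ from $\Sigma$. Apply (15) to such an image $x$, with $Z=\Phi_tX$ for its ancestor $X$. If $X$ is within $R$ of $\Sigma$, then $Z$ is within $R/4$ of $\Sigma$ by (2), so $|Z-x|\ge3R/4$. By (7), this has probability at most $C_R(\eta^2+\nu)$. Using (3), (7), (8) and part (a), we find
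$$\delta_k^R\le\tfrac14\delta_{k-q}^R+C_R(\varepsilon_k+\nu).$$
This proves (b) for the images.

For a point $x$ on an edge, apply (15) with $Z$ a random endpoint of mean $x$. Then $\mathbb E|Z-x|^2\le CN^{-2}\le C\nu$. If $N\ge C/R$, both endpoints are counted in $\delta_k^{R/2}$. For smaller $N$ we enlarge $C_R$.

*Part (c).* We may assume $N\tau\ge K$, since otherwise the bound is trivial. As $\sqrt\nu\le(N\tau)^{-1}$, it remains to bound the distance from points of $\Gamma$ to $P^k$.

Let $\Gamma(s)=\Phi_s\big(\Gamma\cap\bigcup_iB_i(r/2)\big)$. By (2), every point of $\Gamma$ is within $2C_0e^{-\lambda s}$ of $\Gamma(s)$. Write $k=k_*+Jq$ with $k_*\tau\in[T_0,T_*]$. Let $E_j$ be the largest distance from a point of $\Gamma(jq\tau)$ to the set of images at step $k_*+jq$.

By (I4), at any step $l\ge k_*$ each point of $\Gamma(0)$ is within $C_T\delta_l+C/N$ of an image. A point of $\Gamma((j+1)q\tau)$ has the form $\Phi_{q\tau}p$ with $p\in\Gamma(jq\tau)$, and $p$ lies in $\Gamma(0)$ or in $\Gamma^\circ$. Follow the descendants of the image nearest to $p$. By (2) and (12),
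$$E_{j+1}\le\tfrac14E_j+C_T\delta_{k_*+jq}+C\big(\eta+(N\tau)^{-1}\big),$$
provided $E_j\le\beta_0$. This proviso holds for $j=0$ and propagates, because $\delta_l\le\beta$ and $C_T\beta$ is small. Part (a) now gives $E_J\le C(\varepsilon_k+(N\tau)^{-1})$, and (c) follows.

*Part (d).* Combine Section III C with (a), or with (b) when $\Sigma$ is empty. This completes the proof of the theorem. ∎

## VI. Connection to large deviations

Let $H(x,\theta)$ be a $C^3$ Hamiltonian with $H(x,0)=0$ and $\partial_\theta^2H$ positive definite. Let $L$ be its Legendre transform. Suppose that $V$ is a $C^3$ Morse function with compact sublevel sets, and that $H(x,\nabla V)=0$. The relaxation and adjoint fields are
$$b=\partial_\theta H(x,0),\qquad b^*=-\partial_\theta H(x,\nabla V).$$
Under detailed balance they coincide [4]. We do not assume this.

Strict convexity gives $\langle b,\nabla V\rangle<0$ and $\langle b^*,\nabla V\rangle<0$ wherever $\nabla V\ne0$. All orbits of either field thus converge to critical points of $V$.

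At a critical point put $Q=\nabla^2V$ and $G=\partial_\theta^2H(x,0)$. Expanding $H(x,\nabla V)=0$ to first order shows that $b=b^*=0$ there. At second order we obtain
$$QJ+J^{\mathsf T}Q=-QGQ \tag{16}$$
for $J=Db$, and hence also for $J=Db^*=-Db-GQ$.

The right side of (16) is negative definite. By the inertia theorem [13], $J$ is then hyperbolic, with as many unstable directions as $Q$ has negative eigenvalues. Proposition 1 therefore applies as soon as the unstable branches of index-one saddles end in minima.

Now run the method with either field, and put $\bar V=\max_iV(z_i)$. By (16), $Q$ is negative on the unstable direction of each pass. Since $V$ decreases strictly along the branches,
$$V(y)\le\bar V-c|y-z|^2,\qquad |\nabla V(y)|\le C|y-z|\qquad(y\in\Gamma),$$
where $z$ is the nearest of the $z_i$.

Near the sinks, $V<\bar V$. By (b), any other $x\in P^k$ is within $\delta=C(\varepsilon_k+\nu)$ of some $y\in\Gamma$. Hence
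$$V(x)\le\bar V-c|y-z|^2+C|y-z|\delta+C\delta^2\le\bar V+C\delta^2.$$
Conversely, for $k\tau\ge T_0$, property (I4) gives a point with $u=0$ in the box of the highest pass. By (b) it is within $C\delta$ of that pass, so there $V\ge\bar V-C\delta^2$. Earlier times are covered by enlarging $C$. This proves:

**Proposition 4.** *Under the hypotheses of the theorem, for either $b$ or $b^*$,*
$$\Big|\max_{P^k}V-\max_iV(z_i)\Big|\le C(\varepsilon_k+\nu)^2.$$

The link between these orbits and the minimizer is classical [1,14], and Souza and Tao [15] used a pair of strings for inertial Langevin dynamics. We recall the argument. The definition of $L$ gives
$$L(\phi,\dot\phi)\ge\max\{0,\langle\nabla V,\dot\phi\rangle\},$$
with equality if $\dot\phi=b$ or $\dot\phi=-b^*$. A path from $a$ to $a'$ therefore costs at least $\max_\phi V-V(a)$.

Suppose that a pass $z$ joins $a$ to $a'$ for both fields, and that no path between them stays below $V(z)$. Then the reversed $b^*$-branch from $a$ to $z$, followed by the $b$-branch to $a'$, minimizes the action. Strings that cross only the stable manifold of $z$ compute this trajectory at the rates of the theorem, and its action at the rate of Proposition 4. In the reversible case one string suffices.

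*Remark.* Suppose that a component $\Omega$ of an open sublevel set of $V$ contains two minima $a,a'$ and just one other critical point $z$. If $z$ has index one, its branches must end in minima, so Proposition 1 applies in $\Omega$ to both fields. Since a crossing must occur, $z$ is a pass joining $a$ to $a'$. Every path between them leaves $\Omega$ or meets the stable manifold of $z$, and so reaches the level $V(z)$. For $N\tau\ge K$, almost every small perturbation of *any* $C^1$ curve from $a$ to $a'$ in $\Omega$ therefore yields the global minimizer at these rates.

## VII. Examples

### A. A reaction network on which small steps fail

Take the Schlögl model of [4] with birth rate $6+6x^2$ and death rate $11x+x^3$. In the variable $p=x-1$ its drift is $p(p-1)(2-p)$, with sinks at $0$ and $2$ and a pass at $1$. The round trip $\gamma(s)=4\min(s,1-s)$ is admissible, and $\Gamma=[0,2]$.

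Use Euler steps with $\tau<1/2$, so that $F$ is increasing on $[0,2]$. Let $N\ge5$ be odd. The string remains symmetric and increasing on its first half. Its two middle images share a position $p_k$, and $P^k=[0,p_k]$ as a set. Since $\ell_{k+1}=2F(p_k)$,
$$p_{k+1}=\Big(1-\frac1N\Big)p_k\big[1+\tau(p_k-1)(2-p_k)\big],\qquad p_0=2-\frac2N.$$

Put $\kappa=1/((N-1)\tau)$. The map $p_k\mapsto p_{k+1}$ is increasing, and it lowers $p>0$ exactly when $(p-1)(2-p)<\kappa$. This holds at $p_0$, so $p_k$ decreases to the largest fixed point below $p_0$. If $\kappa>1/4$, that point is $0$. Otherwise it is $p_\infty=\frac32+\sqrt{\frac14-\kappa}$, for which $2-p_\infty=\kappa/(p_\infty-1)$. We obtain:

**Proposition 5.** *If $(N-1)\tau<4$, this string collapses to a point. Otherwise,*
$$\frac1{(N-1)\tau}\le\lim_{k\to\infty}d_H(P^k,\Gamma)\le\frac2{(N-1)\tau}.$$

The rate in (c) is thus attained, and reducing the time step at fixed $N$ makes the result worse. Each reparametrization cuts half a segment off the tip, however little the flow has moved it. The remedy is to take several integration steps between reparametrizations.

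### B. A driven zero-range process

On a ring, let particles hop right and left at rates $\alpha_+g_i$ and $\alpha_-g_i$, where $g_i=g(x_i)>0$. Then
$$H=\sum_ig_i\big[\alpha_+(e^{\theta_{i+1}-\theta_i}-1)+\alpha_-(e^{\theta_{i-1}-\theta_i}-1)\big].$$
The symmetric case is treated in [4]. On three or more sites, detailed balance fails when $\alpha_+\ne\alpha_-$. Nevertheless $\partial_iV=\ln g_i$ solves $H(x,\nabla V)=0$, because the sum telescopes. Differentiating gives
$$b_i=\alpha_+g_{i-1}+\alpha_-g_{i+1}-(\alpha_++\alpha_-)g_i,$$
and $b^*$ is obtained by exchanging $\alpha_+$ and $\alpha_-$.

Restrict to a hyperplane of fixed mass. Suppose that the relevant sublevel component of $V$ stays away from empty sites and has nondegenerate critical points. Section VI then applies. The uphill and downhill parts of the transition are computed by two strings with opposite bias, with the same error orders as in the reversible model.

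## VIII. Concluding remarks

The discrete string method approximates the heteroclinic chain selected by its initial curve, with errors controlled for all iterations. Its accuracy depends on the time between reparametrizations as well as on the number of images. The argument uses only hyperbolicity, so it covers potential flows, generalized gradient flows and the adjoint flows of irreversible processes together.

The results have limits. They concern linear interpolation in finite dimensions, and the constants depend on the flow and the initial curve. They bound positions rather than tangents, and they do not assert that the iterates settle at a fixed point. The selected chain is a most likely transition only if it uses the appropriate pass, and without detailed balance $V$ must be known. Finally, our lower bound uses a curve that revisits a basin. For simple strings with a singular sink, the optimal rate as $\tau\to0$ remains open.
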